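# A short proof of the white noise limit for complex Gaussian multiplicative chaos in phase III

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma=\alpha+i\beta$ with $\alpha^2<d/2$ and $|\gamma|^2\ge d$. Lacoin proved that the renormalized exponential $e^{\gamma X_\varepsilon}$ of a mollified log-correlated Gaussian field converges stably to a complex white noise whose intensity is a real multiplicative chaos. We give a short proof of the full theorem. It combines Lyapunov's central limit theorem, a one-step moment recursion, and the observation that the conclusion survives adding or removing an independent Gaussian field with continuous covariance. It uses no stochastic calculus, change of measure or truncation of the field. It also weakens the regularity hypothesis on the covariance and gives convergence of moments.

## 1. Introduction

### 1.1 The theorem

A *log-correlated field* on an open set $D\subset\mathbb R^d$ is a centred Gaussian generalized field $X$ with covariance
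$$K(x,y)=\log\frac1{|x-y|}+L(x,y),\qquad L\text{ continuous on }D^2 .$$
Fix a smooth $\theta\ge0$ with integral $1$, supported in the unit ball. Put $\theta_\varepsilon=\varepsilon^{-d}\theta(\cdot/\varepsilon)$, and define $X_\varepsilon=X*\theta_\varepsilon$ on $D_\varepsilon=\{x:\operatorname{dist}(x,D^c)\ge2\varepsilon\}$. Throughout,
$$\gamma=\alpha+i\beta,\qquad \alpha^2<d/2,\qquad |\gamma|^2\ge d .$$
For a centred real Gaussian variable $Z$, write $\mathcal E(Z)=\exp(\gamma Z-\frac{\gamma^2}2\mathbb EZ^2)$. Set
$$\ell(z)=\iint\log\frac1{|z+z_1-z_2|}\,\theta(z_1)\theta(z_2)\,dz_1dz_2,$$
$$v_\varepsilon=\begin{cases}\varepsilon^{(|\gamma|^2-d)/2}\Big(\frac12\int_{\mathbb R^d}e^{|\gamma|^2\ell(z)}dz\Big)^{-1/2}&\text{if }|\gamma|^2>d,\\[2mm] \Big(\frac{\pi^{d/2}}{\Gamma(d/2)}\log\frac1\varepsilon\Big)^{-1/2}&\text{if }|\gamma|^2=d.\end{cases}$$
The object of study is the random distribution
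$$F_\varepsilon(f)=v_\varepsilon\int_{D_\varepsilon}f(x)\,\mathcal E(X_\varepsilon(x))\,dx .$$

The limit is defined through the real chaos with parameter $2\alpha$, which is subcritical because $|2\alpha|<\sqrt{2d}$.

**Theorem A** ([2, Theorem 1.1]; see also [14]). *For any log-correlated field, let $\mu_\varepsilon(dx)=e^{2\alpha X_\varepsilon(x)-2\alpha^2\mathbb EX_\varepsilon(x)^2}dx$. There is a locally finite random measure $\mu$, not depending on $\theta$, such that $\mu_\varepsilon(\varphi)\to\mu(\varphi)$ in $L^1(\mathbb P)$ for every $\varphi\in C_c^\infty(D)$.*

Put $\nu(dx)=e^{|\gamma|^2L(x,x)}\mu(dx)$. Let $\mathfrak M$ be the complex noise whose real and imaginary parts are, given $X$, independent Gaussian white noises of intensity $\nu$. Equivalently,
$$\mathbb E\big[e^{i\operatorname{Re}\mathfrak M(f)}\mid X\big]=e^{-\nu(|f|^2)/2},\qquad f\in C_c^\infty(D;\mathbb C).\tag{1}$$

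**Theorem 1.** *Assume that $L\in H^s_{\rm loc}(D^2)$ for some $s>d$, or more generally that*

**(H)** *for every open $U\Subset D$, the restriction of $L$ to $U^2$ is a difference of two continuous positive definite kernels.*

*Let $u>d/2$, and let $Z$ be any $\sigma(X)$-measurable random variable with values in a Polish space. Then, as $\varepsilon\to0$,*
$$(Z,F_\varepsilon)\Longrightarrow(Z,\mathfrak M),$$
*where the second coordinate takes values in $H^{-u}_{\rm loc}(D)$.*

Here $Z$ may be any finite family of coordinates of $X$, or $X$ itself as a random distribution. Under the Sobolev hypothesis, Theorem 1 is therefore the main theorem of Lacoin [9].

### 1.2 Previous work

Lacoin, Rhodes and Vargas [11] proved the analogous result for $e^{\alpha X+i\beta Y}$ with $X$ and $Y$ independent, by computing all moments conditionally on $X$. That method needs the independence.

For a single field, the only proof I know of the full theorem is that of [9]. It has four main steps.

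1. The kernel $K$ is approximated by kernels that have a star-scale invariant summand.
2. The chaos is embedded in a continuous martingale, whose brackets are computed by Itô's formula.
3. A law of large numbers is proved for the brackets, jointly in the time and mollification parameters. This is the core. It uses four-point estimates, Cameron–Martin shifts and, for $|\alpha|\ge\sqrt d/2$, a truncation of the field.
4. A stopped exponential martingale gives the Gaussian limit.

The sequel [10] extends the martingale method to the boundary $\alpha^2=d/2$, which we do not treat.

### 1.3 What is new

The main contribution is the proof, which uses none of these four steps.

We condition on the field at a *fixed* coarse scale and let $\varepsilon\to0$ first. The conditional variance is then a two-point integral against an approximate identity (Lemma 2). The law of large numbers of step 3 is replaced by Lévy's martingale convergence theorem.

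The only remaining estimate is a moment of order $p>2$. For one self-similar field it follows from a recursion $m(\varepsilon)\le C+\frac12m(\varepsilon/r)$ (Proposition 5), which covers all the parameters at once. A soft argument (Proposition 4) carries the result from this field to all the others.

There are two by-products.

- Hypothesis (H) is strictly weaker than the Sobolev hypothesis. It is preserved by adding $g(x)g(y)$ to $L$ for any continuous real $g$, whereas functions in $H^s_{\rm loc}(D^2)$, $s>d$, are locally Hölder.
- Absolute moments of every order below $d/\alpha^2$ converge (Corollary 8).

Several ingredients are borrowed. Mixed Gaussian limits are known for complex models on trees [1, 5, 6], where conditioning on early generations is standard. The moment recursion is in the spirit of Kahane and Peyrière [8], and the corridors in Proposition 6 are Bernstein's blocking device. Writing a Sobolev kernel as a difference of covariances is an idea of Junnila, Saksman and Webb [7], and a condition like (H) appears in [15]. We prove the weak form that we need. Finite-range models and comparison through independent *smooth* fields are used for Fourier asymptotics of chaos in [3, 4, 12]. In Proposition 4, an $L^2$ bound takes the place of smoothness.

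### 1.4 Tools

Theorem A, which is needed to state the result, is the only fact about multiplicative chaos that we use.

We also use two classical inequalities for a finite sum $\Sigma=\sum_j\xi_j$ of independent real random variables in $L^p$:
$$\mathbb E|\Sigma|^p\le c_p\Big[(\mathbb E\Sigma^2)^{p/2}+\sum_j\mathbb E|\xi_j|^p\Big]\qquad(p>2),\tag{R}$$
$$\Big|\mathbb Ee^{i\Sigma}-e^{i\mathbb E\Sigma-\frac12\operatorname{Var}\Sigma}\Big|\le c_p\sum_j\mathbb E|\xi_j|^p\qquad(2<p\le3).\tag{L}$$
Both reduce to the centred case, since $\mathbb E|\xi-\mathbb E\xi|^p\le2^p\,\mathbb E|\xi|^p$ and $\mathbb E\Sigma^2=(\mathbb E\Sigma)^2+\operatorname{Var}\Sigma$. Then (R) is Rosenthal's inequality [13], and (L) is the estimate behind Lyapunov's theorem. For one variable, (L) follows from $|e^{ix}-1-ix+\frac{x^2}2|\le|x|^p$ and $|e^{-\sigma^2/2}-1+\frac{\sigma^2}2|\le\sigma^p$. For several, use $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$ in the unit disc.

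## 2. Second moments

In Sections 2 and 3, $X$ is any log-correlated field on an open set $U$, and $\Lambda\subset U$ is compact. We take $0<\varepsilon\le\frac12\min(1,\operatorname{dist}(\Lambda,U^c))$. Functions on $\Lambda$ are complex valued and extended by zero. Constants $C$ do not depend on $\varepsilon$ or on these functions. We write
$$T_\varepsilon(f)=\operatorname{Re}F_\varepsilon(f).$$

For jointly Gaussian centred $Z,Z'$ we have
$$\mathbb E\,\mathcal E(Z)=1,\qquad \mathbb E\,\mathcal E(Z)\overline{\mathcal E(Z')}=e^{|\gamma|^2\mathbb EZZ'},\qquad \mathbb E\,\mathcal E(Z)\mathcal E(Z')=e^{\gamma^2\mathbb EZZ'}.\tag2$$
The covariance of $X_\varepsilon$ is
$$K_\varepsilon(x,y)=\log\frac1\varepsilon+\ell\Big(\frac{x-y}\varepsilon\Big)+L_\varepsilon(x,y),\tag3$$
where $L_\varepsilon=L*(\theta_\varepsilon\otimes\theta_\varepsilon)$. On $\Lambda^2$, the functions $L_\varepsilon$ are uniformly bounded and converge uniformly to $L$.

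Put $w_\varepsilon(z)=v_\varepsilon^2\,\varepsilon^{-|\gamma|^2}e^{|\gamma|^2\ell(z/\varepsilon)}$. The function $\ell$ is continuous, $e^{\ell(z)}\sim1/|z|$ at infinity, and the unit sphere has area $2\pi^{d/2}/\Gamma(d/2)$. The definition of $v_\varepsilon$ therefore gives, in both cases,
$$v_\varepsilon\to0,\qquad \int_{|z|\le\delta}w_\varepsilon\to2\quad(\delta>0),\qquad v_\varepsilon\le r^{(|\gamma|^2-d)/2}\,v_{\varepsilon/r}\quad(\varepsilon<r\le1).\tag4$$
We never need to distinguish the two cases again.

**Lemma 2.** *Let $f\in L^2(\Lambda)$.*

*(a) $\mathbb E|F_\varepsilon(f)|^2\le C\|f\|_2^2$.*

*(b) As $\varepsilon\to0$, $\ \mathbb ET_\varepsilon(f)\to0$ and $\operatorname{Var}T_\varepsilon(f)\to\mathbb E\,\nu(|f|^2)$.*

*Proof.* By (2) and (3),
$$\mathbb E|F_\varepsilon(f)|^2=\int w_\varepsilon(z)\Psi_\varepsilon(z)\,dz,\qquad \Psi_\varepsilon(z)=\int f(y+z)\overline{f(y)}\,e^{|\gamma|^2L_\varepsilon(y+z,y)}dy .$$
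We have $|\Psi_\varepsilon|\le C\|f\|_2^2$, and $\Psi_\varepsilon(z)=0$ for $|z|>\operatorname{diam}\Lambda$. So (4) gives (a).

By continuity of translations in $L^2$, as $(\varepsilon,z)\to(0,0)$,
$$\Psi_\varepsilon(z)\to\int|f(y)|^2e^{|\gamma|^2L(y,y)}dy=\mathbb E\,\nu(|f|^2).$$
Hence (4) gives $\mathbb E|F_\varepsilon(f)|^2\to2\,\mathbb E\,\nu(|f|^2)$.

Next, $\operatorname{Re}\gamma^2=2\alpha^2-|\gamma|^2<0$. Also $K_\varepsilon\ge-C$ on $\Lambda^2$, because $K$ is bounded below on compact sets. So $|e^{\gamma^2K_\varepsilon}|\le C$, and (2) gives $|\mathbb E[F_\varepsilon(f)^2]|\le Cv_\varepsilon^2\|f\|_1^2\to0$.

Finally, $\mathbb EF_\varepsilon(f)=v_\varepsilon\int f\to0$. Since $(\operatorname{Re}F)^2=\frac12|F|^2+\frac12\operatorname{Re}(F^2)$, (b) follows. ∎

We shall use Theorem A in the following form. By (3),
$$\nu_\varepsilon(dx):=e^{|\gamma|^2L_\varepsilon(x,x)}\mu_\varepsilon(dx)=c_\varepsilon\,|\mathcal E(X_\varepsilon(x))|^2dx,$$
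where $c_\varepsilon=(\varepsilon e^{-\ell(0)})^{|\gamma|^2}$ does not depend on the field. Both $\mu_\varepsilon$ and $\mu$ have Lebesgue measure as their mean, so Theorem A extends by density to integrable functions. Thus, for every Borel $\varphi\in L^1(\Lambda)$,
$$\mathbb E\,\nu_\varepsilon(|\varphi|)+\mathbb E\,\nu(|\varphi|)\le C\|\varphi\|_1,\qquad \nu_\varepsilon(\varphi)\to\nu(\varphi)\ \text{ in }L^1(\mathbb P).\tag5$$

## 3. Adding and removing a regular field

Put
$$R_\varepsilon(f)=e^{iT_\varepsilon(f)}-e^{-\nu(|f|^2)/2}.$$
Call $X$ **good** (on $\Lambda$) if
$$\mathbb E[B\,R_\varepsilon(f)]\to0\qquad\text{for every }f\in L^2(\Lambda)\text{ and every bounded random variable }B.$$
We may replace $B$ by $\mathbb E[B\mid X]$. So goodness depends only on the law of $X$, and not on the probability space.

Clearly $|R_\varepsilon|\le2$. The maps $x\mapsto e^{ix}$ and $x\mapsto e^{-x^2/2}$ are $1$-Lipschitz, so Lemma 2(a) and (5) give
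$$\mathbb E|R_\varepsilon(f)-R_\varepsilon(g)|\le\mathbb E|T_\varepsilon(f-g)|+\mathbb E\big[\nu(|f-g|^2)^{1/2}\big]\le C\|f-g\|_2.\tag6$$

A *regular field* is a centred Gaussian field $G$ on $U$ with continuous covariance. We take a jointly measurable version; its paths need not be continuous.

Let $G$ be regular and independent of $X$, and realize the pair on a product space. Then $X'=X+G$ is log-correlated, and we mark its objects with a prime. With $W=\mathcal E(G)$ and $W_\varepsilon=\mathcal E(G*\theta_\varepsilon)$, we have
$$F'_\varepsilon(f)=F_\varepsilon(fW_\varepsilon),\qquad \nu'_\varepsilon(|f|^2)=\nu_\varepsilon(|fW_\varepsilon|^2).\tag7$$

**Lemma 3.** *For $f\in L^2(\Lambda)$, we have $F'_\varepsilon(f)-F_\varepsilon(fW)\to0$ in $L^2(\mathbb P)$, and $\nu'(|f|^2)=\nu(|fW|^2)$ almost surely.*

*Proof.* By (2) and the continuity of the covariance of $G$, $\sup_{x\in\Lambda}\mathbb E|W_\varepsilon(x)-W(x)|^2\to0$. Hence $fW_\varepsilon\to fW$ in $L^2(\mathbb P\otimes dx)$, and $|fW_\varepsilon|^2\to|fW|^2$ in $L^1(\mathbb P\otimes dx)$. Now let $\varepsilon\to0$ in (7), using Lemma 2(a) and (5) conditionally on $G$. ∎

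**Proposition 4.** *$X$ is good if and only if $X+G$ is good.*

*Proof.* By Lemma 3, for every $g\in L^2(\Lambda)$,
$$\mathbb E|R'_\varepsilon(g)-R_\varepsilon(gW)|\to0.\tag8$$
If $X$ is good, then $\mathbb E[B\,R_\varepsilon(gW)\mid G]\to0$ almost surely. By dominated convergence and (8), $X'$ is good.

Conversely, suppose that $X'$ is good. Fix $f\in L^2(\Lambda)$, a random variable $B$ with $|B|\le1$, and $\eta>0$. Let $(g_j)$ be a deterministic sequence that is dense in $C(\Lambda)$.

Almost surely, $W$ vanishes nowhere and $|W|^2dx$ is a finite measure on $\Lambda$. Hence $f/W$ can be approximated by the $g_j$ in $L^2(|W|^2dx)$. In other words, $\|g_jW-f\|_2\le\eta$ for some $j$. Let $A_j$ be the event that $j$ is the first such index. It depends only on $G$.

Since $X'$ is good, $\mathbb E[B\mathbf 1_{A_j}R'_\varepsilon(g_j)]\to0$. By (8), and by (6) applied conditionally on $G$,
$$\limsup_{\varepsilon\to0}\big|\mathbb E[B\mathbf 1_{A_j}R_\varepsilon(f)]\big|\le C\,\mathbb E\big[\mathbf 1_{A_j}\|g_jW-f\|_2\big]\le C\eta\,\mathbb P(A_j).$$
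The expectation on the left is at most $2\mathbb P(A_j)$ in modulus for every $\varepsilon$, so we may sum over $j$. This gives $\limsup_{\varepsilon\to0}|\mathbb E[B\,R_\varepsilon(f)]|\le C\eta$, and $\eta$ is arbitrary. ∎

## 4. One good field

### 4.1 The field

We use a standard star-scale invariant field. Let $\kappa=\psi*\psi$, where $\psi\ge0$ is smooth, radial, supported in the ball of radius $\frac12$, and $\int\psi^2=1$. Then $\kappa$ is smooth, radial, nonnegative and positive definite, with $\kappa(0)=1$ and $\kappa(z)=0$ for $|z|\ge1$. Put
$$k_r(z)=\int_0^r\kappa(z/\tau)\frac{d\tau}\tau=k_1(z/r).$$
The radial function $I(z)=\int_0^\infty(\kappa(z/\tau)-\mathbf 1_{\tau>1})\frac{d\tau}\tau$ satisfies $I(\lambda z)=I(z)-\log\lambda$ for $\lambda>0$. So $I(z)=c+\log\frac1{|z|}$ for a constant $c$, and
$$k_1(z)=\log\frac1{|z|}+h(z),\qquad h(z)=c+\int_0^1\big(1-\kappa(\tau z)\big)\frac{d\tau}\tau .\tag9$$
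The function $h$ is smooth on $\mathbb R^d$.

Let $Y_1,Y_2,\dots$ be independent centred Gaussian fields on $\mathbb R^d$, where $Y_j$ has covariance $\int_{2^{-j}}^{2^{1-j}}\kappa(\frac{x-y}\tau)\frac{d\tau}\tau$. The series $S=\sum_jY_j$ converges in $L^2(\mathbb P)$ against each test function. It defines a stationary log-correlated field with covariance $k_1(x-y)$.

For a *dyadic* scale $r=2^{-n}$, $n\ge0$, write
$$S=G^r+S^r,\qquad G^r=\sum_{j\le n}Y_j,\qquad\mathcal F_r=\sigma(Y_1,\dots,Y_n).$$
Let $\mathbb E_r$ and $\operatorname{Var}_r$ denote expectation and variance given $\mathcal F_r$. Since $S^r$ has covariance $k_r(x-y)$, the following hold.

- **(S1)** $G^r$ is regular with variance $\log\frac1r$. The field $S^r$ is log-correlated and independent of $\mathcal F_r$.
- **(S2)** $S^r_\varepsilon(r\,\cdot)$ has the same law as $S_{\varepsilon/r}$.
- **(S3)** If $\varepsilon\le r/2$, the restrictions of $S^r_\varepsilon$ to sets at mutual distances at least $2r$ are independent.

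In the rest of this section, $T_\varepsilon$, $R_\varepsilon$ and $\nu$ refer to $S$, while $T^r_\varepsilon$ refers to $S^r$. Cubes have sides parallel to the axes.

### 4.2 The moment bound

**Proposition 5.** *Let $p>2$ satisfy $p\alpha^2<d$, and put $a=\frac12(p-2)(d-p\alpha^2)>0$. There is a constant $C$ such that*
$$\mathbb E|T_\varepsilon(f)|^p\le C\,r^a\,\|f\|_p^p$$
*whenever $r$ is dyadic, $\varepsilon\le r/2$, and $f\in L^p$ is supported in a cube of side $r$.*

*Proof.* For $0<\varepsilon\le\frac12$ let
$$m(\varepsilon)=\sup\big\{\mathbb E|T_\varepsilon(f)|^p:\ f\in L^p([0,1]^d),\ \|f\|_p\le1\big\}.$$
By Jensen's inequality, $m(\varepsilon)\le v_\varepsilon^p\,\mathbb E|\mathcal E(S_\varepsilon(0))|^p$. So $m$ is bounded on compact subsets of $(0,\frac12]$.

*Step 1: scaling.* Let $\varepsilon\le r/2$, and let $f$ and $g$ be supported in a cube of side $r$. By (S2), $T^r_\varepsilon(g)$ has the law of $r^d\,(v_\varepsilon/v_{\varepsilon/r})\,T_{\varepsilon/r}(g(r\,\cdot))$. By stationarity and (4),
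$$\mathbb E|T^r_\varepsilon(g)|^p\le r^{\frac p2(|\gamma|^2+d)-d}\;m(\varepsilon/r)\,\|g\|_p^p .$$
By (7), $T_\varepsilon(f)=T_\varepsilon^r(fW_\varepsilon)$ with $W_\varepsilon=\mathcal E(G^r*\theta_\varepsilon)$. The variance of $G^r*\theta_\varepsilon$ is at most $\log\frac1r$, so
$$\mathbb E|W_\varepsilon(x)|^p\le r^{-b},\qquad b=\tfrac p2\big(|\gamma|^2+(p-2)\alpha^2\big).$$
Apply the first bound conditionally on $\mathcal F_r$, with $g=fW_\varepsilon$. Since $\frac p2(|\gamma|^2+d)-d-b=a$, we obtain
$$\mathbb E|T_\varepsilon(f)|^p\le r^a\,m(\varepsilon/r)\,\|f\|_p^p.\tag{10}$$
It remains to show that $m$ is bounded.

*Step 2: recursion.* Let $\varepsilon\le r/2$, and let $f\in L^p([0,1]^d)$ with $\|f\|_p\le1$. Cut $[0,1]^d$ into cubes $Q$ of side $r$. Colour them with $3^d$ colours according to their indices modulo $3$. Distinct cubes of the same colour are at distance at least $2r$.

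Let $g$ be the restriction of $f$ to the cubes of one colour. By (S3), the variables $T_\varepsilon(g\mathbf 1_Q)$ are independent given $\mathcal F_r$. Applying (R) conditionally and taking expectations,
$$\mathbb E|T_\varepsilon(g)|^p\le c_p\,\mathbb E\Big[\big(\mathbb E_r[T_\varepsilon(g)^2]\big)^{p/2}\Big]+c_p\sum_Q\mathbb E|T_\varepsilon(g\mathbf 1_Q)|^p .$$
Lemma 2(a) for $S^r$ gives $\mathbb E_r[T_\varepsilon(g)^2]\le C_r\|gW_\varepsilon\|_2^2\le C_r\|gW_\varepsilon\|_p^2$. So the first expectation on the right is at most $C_r^{p/2}r^{-b}$. By (10), the sum over $Q$ is at most $r^am(\varepsilon/r)$. Adding the $3^d$ colours by Minkowski's inequality, we get
$$m(\varepsilon)\le C'_r+3^{dp}c_p\,r^a\,m(\varepsilon/r)\qquad(\varepsilon\le r/2).$$
Fix a dyadic $r<1$ with $3^{dp}c_p\,r^a\le\frac12$. Iterating until the argument of $m$ exceeds $r/2$ gives $m\le2C'_r+\sup_{[r/2,\,1/2]}m<\infty$. ∎

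### 4.3 The central limit theorem

**Proposition 6.** *$S$ is good on every compact set $\Lambda$.*

*Proof.* By (6) we may assume that $f$ is bounded. We may also assume that $|B|\le1$ and that $B$ is a function of $(Y_j)_{j\ge1}$. Since $2\alpha^2<d$, we can fix $p\in(2,3]$ with $p\alpha^2<d$.

Let $r$ be small and dyadic, and put $t=r^2$. Tile $\mathbb R^d$ by a grid of cubes $Q$ of side $r$. Let $f_r$ be $0$ within distance $t$ of the boundaries of these cubes, and equal to $f$ elsewhere. The part of $\Lambda$ that is removed has measure $O(r)$, so $\|f-f_r\|_2\to0$ as $r\to0$.

Write
$$\Sigma_\varepsilon=T_\varepsilon(f_r)=\sum_QT_\varepsilon(f_r\mathbf 1_Q),\qquad V_r=\nu(|f_r|^2).$$
For $\varepsilon\le t/2$, the summands are independent given $\mathcal F_t$, by (S3). So (L), applied conditionally, and Proposition 5 give
$$\mathbb E\Big|\mathbb E_te^{i\Sigma_\varepsilon}-e^{i\mathbb E_t\Sigma_\varepsilon-\frac12\operatorname{Var}_t\Sigma_\varepsilon}\Big|\le c_p\sum_Q\mathbb E|T_\varepsilon(f_r\mathbf 1_Q)|^p\le Cr^a\|f\|_p^p.\tag{11}$$

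Now let $\varepsilon\to0$ with $r$ fixed. Apply Lemma 3 to $S=S^t+G^t$. It shows that $\Sigma_\varepsilon-T^t_\varepsilon(f_r\,\mathcal E(G^t))\to0$ in $L^2(\mathbb P)$. Given $\mathcal F_t$, the function $f_r\,\mathcal E(G^t)$ is a fixed element of $L^2(\Lambda)$. So Lemma 2(b) for $S^t$, together with the second assertion of Lemma 3, gives
$$\mathbb E_t\Sigma_\varepsilon\to0,\qquad\operatorname{Var}_t\Sigma_\varepsilon\to\mathbb E_tV_r\qquad\text{in probability}.\tag{12}$$

In $\mathbb E[B\,R_\varepsilon(f)]$, replace $f$ by $f_r$ using (6), and replace $B$ by $\mathbb E_tB$. Then (11) and (12) give
$$\limsup_{\varepsilon\to0}\big|\mathbb E[B\,R_\varepsilon(f)]\big|\le C\|f-f_r\|_2+2\,\mathbb E|B-\mathbb E_tB|+Cr^a\|f\|_p^p+\mathbb E|\mathbb E_tV_r-V_r| .$$
Finally let $r\to0$. The first and third terms tend to $0$. By (5), $V_r\to\nu(|f|^2)$ in $L^1(\mathbb P)$. So the second and fourth terms tend to $0$ by Lévy's martingale convergence theorem. ∎

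## 5. Proof of Theorem 1

**Lemma 7.** *Every real symmetric $N\in H^s_{\rm loc}(D^2)$ with $s>d$ satisfies (H).*

*Proof.* By Sobolev embedding, $N$ is continuous. Since $s>d$, the kernel
$$J(x,y)=\int_{\mathbb R^d} e^{i\xi\cdot(x-y)}(1+|\xi|^2)^{-s/2}d\xi$$
is real, continuous and positive definite. Given $U\Subset D$, the kernel $N$ agrees on $U^2$ with an element of $H^s(\mathbb R^{2d})$. Hence there is $\lambda$ such that, for all real $\varphi\in C_c^\infty(U)$,
$$\Big|\iint N(x,y)\varphi(x)\varphi(y)\,dx\,dy\Big|\le\lambda\|\varphi\otimes\varphi\|_{H^{-s}(\mathbb R^{2d})}\le\lambda\int\frac{|\hat\varphi(\xi)|^2\,d\xi}{(1+|\xi|^2)^{s/2}}=\lambda\iint J(x,y)\varphi(x)\varphi(y)\,dx\,dy .$$
The second inequality uses $(1+|\xi|^2+|\zeta|^2)^2\ge(1+|\xi|^2)(1+|\zeta|^2)$. So $N=(N+\lambda J)-\lambda J$ is the required decomposition on $U^2$. ∎

It is therefore enough to prove Theorem 1 under (H).

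**The field $X$ is good.** Let $\Lambda\subset U\Subset D$, with $\Lambda$ compact and $U$ open. By (H), and by Lemma 7 applied to the smooth kernel $h(x-y)$ from (9), there are continuous positive definite kernels $P_\pm$ with
$$K(x,y)+P_-(x,y)=k_1(x-y)+P_+(x,y)\qquad\text{on }U^2 .$$
Let $G_\pm$ be regular fields with covariances $P_\pm$, independent of $X$ and $S$. Then $X+G_-$ and $S+G_+$ have the same law on $U$. By Propositions 6 and 4, $S+G_+$ is good on $\Lambda$. Hence so is $X+G_-$, and by Proposition 4 again, so is $X$.

**Tightness.** Let $\rho\in C_c^\infty(D)$ and $d/2<u'<u$. By Lemma 2(a), for all small $\varepsilon$,
$$\mathbb E\|\rho F_\varepsilon\|_{H^{-u'}}^2=\int\mathbb E\big|F_\varepsilon(\rho\, e^{i\xi\cdot})\big|^2(1+|\xi|^2)^{-u'}d\xi\le C\|\rho\|_2^2 .$$
By Rellich's theorem, a bounded subset of $H^{-u'}(\mathbb R^d)$ with supports in a fixed compact set is relatively compact in $H^{-u}(\mathbb R^d)$. Apply Markov's inequality to a countable family of cutoffs $\rho$ exhausting $D$. It follows that $F_\varepsilon$ is tight in $H^{-u}_{\rm loc}(D)$ along every sequence $\varepsilon\to0$.

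Since $\mathbb E|\mathfrak M(f)|^2=2\,\mathbb E\,\nu(|f|^2)$, the same computation shows that $\mathfrak M$ has a version in this space.

**Identification of the limit.** Let $\Phi$ be bounded and continuous, and let $f\in C_c^\infty(D;\mathbb C)$. Since $X$ is good on the support of $f$, (1) gives
$$\mathbb E\big[\Phi(Z)e^{i\operatorname{Re}F_\varepsilon(f)}\big]\longrightarrow\mathbb E\big[\Phi(Z)e^{-\nu(|f|^2)/2}\big]=\mathbb E\big[\Phi(Z)e^{i\operatorname{Re}\mathfrak M(f)}\big].$$
The maps $F\mapsto\operatorname{Re}F(f)$ are continuous on $H^{-u}_{\rm loc}(D)$, form a real vector space, and generate the Borel $\sigma$-algebra. So every subsequential limit of $(Z,F_\varepsilon)$ has the law of $(Z,\mathfrak M)$. This proves Theorem 1. ∎

**Corollary 8.** *Under the hypotheses of Theorem 1, $\mathbb E|F_\varepsilon(f)|^q\to\mathbb E|\mathfrak M(f)|^q<\infty$ for every $f\in C_c^\infty(D;\mathbb C)$ and every $q>0$ with $q\alpha^2<d$.*

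*Proof.* Choose $p>\max(q,2)$ with $p\alpha^2<d$. Take $G_\pm$ as above with $\Lambda=\operatorname{supp}f$, and indicate the field by a superscript. By (2) and (7), $F^X_\varepsilon(f)=\mathbb E[F^{X+G_-}_\varepsilon(f)\mid X]$. With $W_\varepsilon=\mathcal E(G_+*\theta_\varepsilon)$, Jensen's inequality gives, for small $\varepsilon$,
$$\mathbb E|F^X_\varepsilon(f)|^p\le\mathbb E|F^{S+G_+}_\varepsilon(f)|^p=\mathbb E|F^S_\varepsilon(fW_\varepsilon)|^p\le C\,\mathbb E\|fW_\varepsilon\|_p^p\le C'\|f\|_p^p .$$
Here we used Proposition 5 on finitely many unit cubes, conditionally on $G_+$, and the identity $F_\varepsilon(g)=T_\varepsilon(g)+iT_\varepsilon(-ig)$. So $|F^X_\varepsilon(f)|^q$ is uniformly integrable, and Theorem 1 gives the claim. ∎
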